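\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Hecke polynomials in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characteristic polynomial of a fixed Hecke operator on the cusp forms of weight $2$ and level $N$ takes about $N^2$ bits to write down. General algorithms for integer matrices compute it in roughly $N^{2.7}$ bit operations. We show that $N^{2+\eps}$ bit operations suffice for all squarefree $N$, and for almost all $N$. For cusp forms of level $1$ and weight $k$, we show that $k^{3+\eps}$ suffice. Both exponents are best possible. The algorithms are randomized, and rely on no unproved hypothesis. They replace long products of one Hecke operator by short products of several, a step which we justify by the large sieve.
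\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $q$. For even $k\ge 2$ and $N$ coprime to $q$, the \emph{Hecke polynomial}
\[
H_{N,k}(X)=\det\bigl(X-T_q \mid S_k(\Gamma_0(N))\bigr)\in\Z[X]
\]
records the eigenvalues of $T_q$ without reference to individual eigenforms. Such polynomials have been tabulated since the work of Wada in 1971 (see \cite[Section 2]{BBB}). They are used to split spaces of modular forms and to test Maeda's conjecture \cite{GM}. In weight $2$, computing $H_{N,2}$ amounts to computing the zeta function of $X_0(N)$ over $\F_q$.

The polynomial $H_{N,2}$ has degree $N^{1+o(1)}$ and coefficients of up to $N^{1+o(1)}$ bits. Since $T_q$ is represented by a sparse matrix, the method of Wiedemann \cite{Wi} is well suited to finding its reduction modulo a small prime. Cowan \cite{Co} used this, at a cost of $N^{2+\eps}$ per level, to study prime levels up to $2\cdot10^6$; he remarks that a direct computation over $\Z$ appears infeasible. Indeed, Chinese remaindering requires about $N$ primes, and so about $N^3$ bit operations.

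The best general bound that we know of is due to Kaltofen and Villard \cite{KV}. They compute the characteristic polynomial of an $n\times n$ matrix with $\beta$-bit entries in $(n^{\kappa}\beta)^{1+o(1)}$ bit operations, where $\kappa<2.7$. Their exponent would still be $5/2$ if matrices could be multiplied in quadratic time. This leaves open the question of whether a Hecke polynomial can be computed in time quasi-linear in its length.

In this paper, we show that it can, in both the level and the weight aspect. Throughout, a randomized algorithm is one whose output is correct with probability at least $3/4$, and we count bit operations on a random access machine.

\begin{thm}\label{thm:level}
Let $\eps>0$. There is a constant $C=C(\eps)$ and a randomized algorithm which, given $N$ coprime to $q$, computes $H_{N,2}$ in
\[
O_{q,\eps}\bigl(m^C N^{2+\eps}\bigr)
\]
bit operations, where $m^2$ is the largest square dividing $N$.
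\end{thm}

The cost is thus $O(N^{2+\eps})$ for all squarefree levels. The same holds for the levels with $m\le\log N$, which have density $1$. The bound of the theorem also applies to the new subspace, and to the zeta function of $X_0(N)$ over $\F_q$.

In level $1$, the setting of Maeda's conjecture, the matrix of $T_q$ has about $k/12$ rows and entries of $O(k)$ bits. Here \cite{KV} gives an exponent of about $3.7$, and we prove the following.

\begin{thm}\label{thm:weight}
Let $\eps>0$. There is a randomized algorithm which, given $k$, computes $H_{1,k}$ in $O_{q,\eps}(k^{3+\eps})$ bit operations.
\end{thm}

We show in Section~\ref{sec:size} that the coefficients of these polynomials occupy $\gg N^2$ and $\gg k^3$ bits respectively. Neither exponent can therefore be lowered.

The proofs exploit the other Hecke operators. Wiedemann's method needs the numbers $u^{\mathsf T}x^iv$, for a matrix $x$ of size $n$ and $i<2n$, and these are expensive because they are very large. We compute instead the numbers $u^{\mathsf T}x_1^{e_1}\cdots x_s^{e_s}v$, for $s$ commuting matrices and exponents up to about $n^{1/s}$. There are about as many of these, and they are much smaller. We then eliminate the extra variables one at a time.

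For this we adapt the \emph{reshaping} of polynomials, developed for multipoint evaluation by Neiger, Rosenkilde and Solomatov \cite{NRS} (see also van der Hoeven and Lecerf \cite{HL}), and combine it with the $\ell$-adic lifting of Dixon \cite{Di}. The use of a linear form to describe a finite algebra goes back to \cite{Wi} and \cite{BSS}. Our elimination requires the systems of Hecke eigenvalues to be in sufficiently general position. We prove that they are by adapting an argument of Duke and Kowalski \cite{DK}.

\section{Commuting matrices and generic projections}

The \emph{interpolation degree} of a finite set $Z\subset\C^r$ is the least $D$ such that every function on $Z$ is given by a polynomial of total degree at most $D$. The \emph{joint spectrum} of commuting diagonalizable matrices $M_1,\dots,M_r$ is the set of $r$-tuples of their eigenvalues on common eigenvectors. The \emph{multiplicity} of such a tuple is the dimension of its common eigenspace. We write $\|M\|$ for the largest absolute row sum of $M$.

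We shall deduce Theorems~\ref{thm:level} and~\ref{thm:weight} from the following.

\begin{thm}\label{thm:matrix}
For every $\eps>0$, there is a constant $C$ and a randomized algorithm with the following property. Let $M_1,\dots,M_r$ be commuting $n\times n$ integer matrices, diagonalizable over $\C$, with joint spectrum $Z$. Suppose we are given integers $\Lambda\ge r$ and $\beta\ge1$ such that
\begin{enumerate}
\item[(i)] $\|M_\nu\|\le2^\beta$ for all $\nu$;
\item[(ii)] for $b\ge\beta$, a given routine multiplies any $M_\nu$ by a vector of $b$-bit integers in at most $\Lambda nb\log^5(2nb)$ bit operations;
\item[(iii)] every point of $Z$ has multiplicity at most $\Lambda$;
\item[(iv)] $Z$ has interpolation degree at most $\Lambda$.
\end{enumerate}
Then the algorithm computes $\det(X-M_1)$ in $O_\eps(\Lambda^Cn^{2+\eps}\beta^{1+\eps})$ bit operations.
\end{thm}

Hypothesis (iv) is used only through the next lemma. The device of differentiating with respect to the coefficients of a linear form goes back to Kronecker.

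\begin{lem}\label{lem:generic}
Let $Z\subset\C^r$ be finite, of interpolation degree at most $\Lambda$. Let $d_1,\dots,d_j$ be positive integers with $d_1\cdots d_j>|Z|$. Let $K$ be the field generated over $\C$ by indeterminates $\gamma_{i\nu}$, and put
\[
x(z)=(x_1(z),\dots,x_j(z)),\qquad x_i(z)=\sum_{\nu=1}^r\gamma_{i\nu}z_\nu .
\]
Then every function $Z\to K$ has the form $z\mapsto F(x(z))$, where $F\in K[X_1,\dots,X_j]$ satisfies $\deg_{X_i}F\le\Lambda(d_i-1)$ for all $i$.
\end{lem}

\begin{proof}
We use induction on $|Z|$, and may suppose that $Z$ is non-empty. As $d_1\cdots d_j>|Z|$, there is a non-zero $F_0$ which vanishes on $x(Z)$ and has $\deg_{X_i}F_0<d_i$ for all $i$. Choose one of least total degree. It is not constant, so some $G=\partial F_0/\partial X_i$ is non-zero. By minimality, the set
\[
Z_1=\{z\in Z: G(x(z))\ne0\}
\]
is non-empty. Differentiating the identity $F_0(x(z))=0$ with respect to $\gamma_{i\nu}$ gives
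\[
F_\nu(x(z))+G(x(z))\,z_\nu=0\qquad(z\in Z,\ 1\le\nu\le r),
\]
where $F_\nu$ is obtained by differentiating the coefficients of $F_0$.

Let $z_0\in Z_1$. Choose $P$ of degree at most $\Lambda$ which is $1$ at $z_0$ and $0$ elsewhere on $Z$, and let $\widetilde P$ be its homogenization of degree $\Lambda$. The polynomial $\widetilde P(G,-F_1,\dots,-F_r)$ satisfies the required degree bounds, and its value at $x(z)$ is $G(x(z))^\Lambda P(z)$. Hence every function supported on $Z_1$ has the required form. By induction, we may prescribe arbitrary values on $Z\setminus Z_1$, and we then correct the values on $Z_1$.
\end{proof}

Besides fast arithmetic for integers, polynomials and power series, and Hensel lifting \cite{vzGG}, we shall need three known algorithms. In each, $\ell$ is a prime exceeding a fixed power of $n$.

\begin{enumerate}
\item[(A)] (Kaltofen and Saunders \cite{KS}.) A solution of a consistent, possibly singular, $n\times n$ linear system over $\F_\ell$ can be found by a randomized algorithm. It uses $O(n)$ products of the matrix by vectors, and $n^2(\log n)^{O(1)}$ further field operations.
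\item[(B)] (Villard \cite{Vi}.) The characteristic polynomial of an $n\times n$ matrix over $\F_\ell$ with $\mu$ distinct invariant factors can be found by a randomized algorithm. It uses $O(\mu n\log n)$ products of the matrix by vectors, and $\mu n^2(\log n)^{O(1)}$ further field operations.
\item[(C)] (Kedlaya and Umans \cite[Section 7]{KU}.) Let $R=\Z/\ell^t\Z$, let $B$ be the quotient of $R[X]$ by a monic polynomial of degree $n$, and let $\pi$ be a linear form on $B$. For $G\in B$ and any $\delta>0$, the values $\pi(G^i)$, $0\le i<n$, can be found in $O_\delta((n\log|R|)^{1+\delta})$ bit operations.
\end{enumerate}
By repeating (A) and (B) logarithmically often, we ensure that all our calls to them succeed together with probability at least $9/10$.

\section{The algorithm: random choices}\label{sec:random}

In this section and the next two, we keep the hypotheses of Theorem~\ref{thm:matrix}. Fix an integer $s\ge\max(2,4/\eps)$ and put
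\[
d=\lfloor n^{1/s}\rfloor+1,\qquad L_j=\Lambda d^{\,s-j+1}\quad(1\le j\le s).
\]
Thus $n<d^s\le2^sn$ and $L_{j-1}=dL_j$. Implied constants may depend on $s$. We write $O^*(B)$ for a quantity which is $O_\delta(\Lambda^{C}(n\beta)^\delta B)$ for every $\delta>0$, where $C$ depends only on $s$.

For an integer $c\ge1$, let $P_j(c)$ be the set of $F\in\Z[X_1,\dots,X_j]$ with
\[
\deg_{X_1}F\le cL_j,\qquad \deg_{X_i}F\le c\Lambda d\quad(2\le i\le j).
\]
We shall only meet values $c=O(1)$, for which $P_j(c)$ contains $O^*(n)$ monomials. The polynomials in $P_s(c)$ have small degree in every variable, while those in $P_1(c)$ involve only $X_1$.

Let $A=\Q[M_1,\dots,M_r]$ and $h=|Z|$. Then $A\otimes\C$ is the algebra of functions on $Z$, and so $\dim A=h\le n$. We choose integers $\gamma_{i\nu}$ and the entries of two vectors $u$, $v\in\Z^n$ independently and uniformly from $\{1,\dots,W\}$, where $W$ is a large fixed power of $2n\Lambda\beta$. Put
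\[
x_i=\sum_\nu\gamma_{i\nu}M_\nu\quad(1\le i\le s),\qquad \lambda(a)=u^{\mathsf T}av\quad(a\in A).
\]
We abbreviate $F(x_1,\dots,x_j)$ to $F(x)$. Let $\chi$ be the minimal polynomial of $x_1$. Finally, we choose a random prime $\ell$ between $W'$ and $2W'$, where $W'$ is a large fixed power of $W$, and put $\OO=\Z_{(\ell)}[x_1]$.

\begin{lem}\label{lem:good}
With probability at least $9/10$, the following all hold.
\begin{enumerate}
\item[(a)] The polynomial $\chi$ has degree $h$ and is squarefree modulo $\ell$.
\item[(b)] The ring $\OO$ contains $M_1,\dots,M_r$, and $(a,a')\mapsto\lambda(aa')$ is a perfect pairing $\OO\times\OO\to\Z_{(\ell)}$.
\item[(c)] For each $j$, the map $P_j(1)\to\OO/\ell\OO$, $F\mapsto F(x)$, is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:generic} with $d_1=d^{s-j+1}$ and $d_2=\dots=d_j=d$. We obtain a set $E_j$ of $h$ monomials in $P_j(1)$ for which $\det(x(z)^e)_{z\in Z,\,X^e\in E_j}$ is a non-zero polynomial in the $\gamma_{i\nu}$. Its degree is $O(\Lambda n^2)$. For $j=1$, it follows that the generic form $x_1$ separates the points of $Z$, so we may take $E_1=\{1,X_1,\dots,X_1^{h-1}\}$.

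Let $\Pi_z$ be the projector onto the common eigenspace of $z$. Then $u^{\mathsf T}\Pi_zv$ is a non-zero quadratic polynomial in the entries of $u$ and $v$. By the Schwartz--Zippel lemma, with probability at least $19/20$ none of these $s+h$ polynomials vanishes at our choice. In that case each $E_j$ gives a basis of $A$, we have $\deg\chi=h$, and the pairing $\lambda(aa')$ is non-degenerate on $A$.

The determinants $\Delta_j=\det(\lambda(x^{e+e'}))_{X^e,X^{e'}\in E_j}$ and the discriminant of $\chi$ are then non-zero integers of $W^{O(1)}$ bits. With probability at least $19/20$, the prime $\ell$ divides none of them, which gives (a). Since $\ell\nmid\Delta_1$, the pairing is perfect on $\OO$, and $\OO$ is its own dual lattice in $A$. Every integer matrix in $A$ lies in this dual, which proves (b). Since $\ell\nmid\Delta_j$, the set $E_j$ gives a basis of $\OO$, which proves (c).
\end{proof}

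We suppose from now on that (a), (b) and (c) hold; the algorithm is simply stopped if it overruns its time bound. Congruences between elements of $A$ are taken in $\OO$. The letter $t$ will denote a power of $2$ with $t=O(n\beta)$.

For $a\in\OO$, we define the \emph{table}
\[
[a]_{j,c}=\bigl(\lambda(a\,x^e)\bigr)_{X^e\in P_j(c)} .
\]
Two polynomials in $P_j(c)$ can be multiplied modulo $\ell^t$ in time $O^*(nt)$, by Kronecker substitution. If $F=\sum F_{e'}X^{e'}\in P_j(c')$, then
\begin{equation}\label{eqn:corr}
\lambda(aF(x)x^e)=\sum_{e'}F_{e'}\,\lambda(a\,x^{e+e'}).
\end{equation}
These sums are coefficients of a single product of polynomials. Thus $[aF(x)]_{j,c}$ can be computed modulo $\ell^t$ from $F$ and $[a]_{j,c+c'}$ in time $O^*(nt)$.

\section{The algorithm: reshaping and lifting}

The following lemma lets us pass between $j$ and $j-1$ variables.

\begin{lem}\label{lem:reshape}
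Let $2\le j\le s$. Suppose we know polynomials $g_i\in P_j(c')$, reduced modulo $\ell^t$, with
\[
g_i(x)\equiv x_1^{iL_j}\pmod{\ell^t}\qquad(0\le i\le cd).
\]
Then, working modulo $\ell^t$, we can do each of the following in time $O^*(ndt)$.
\begin{enumerate}
\item[(a)] Given $F\in P_{j-1}(c)$, find $F^*\in P_j(c+c')$ with $F^*(x)\equiv F(x)$.
\item[(b)] Given $[a]_{j,c+c'}$, find $[a]_{j-1,c}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $L_{j-1}=dL_j$, every monomial in $P_{j-1}(c)$ has the form $X_1^{iL_j}X^e$, with $0\le i\le cd$ and $X^e\in P_j(c)$. For (a), write $F=\sum_iX_1^{iL_j}F_i$ with $F_i\in P_j(c)$, and take $F^*=\sum_ig_iF_i$. For (b), note that $\lambda(ax_1^{iL_j}x^e)$ is congruent to an entry of $[ag_i(x)]_{j,c}$, and compute these $cd+1$ tables by \eqref{eqn:corr}.
\end{proof}

Our next task is to recover an element of $\OO$ from its table. We do this first modulo $\ell$.

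\begin{lem}\label{lem:modl}
In time $O^*(n^2d\beta)$, we can compute $\Phi=\det(X-x_1)$ modulo $\ell$, together with data which make the following possible. Given $1\le j\le s$ and $[a]_{j,s}$ modulo $\ell$, we can find $F\in P_j(s)$ with $F(x)\equiv a\pmod\ell$ in time $O^*(nd)$. If $j=1$, then $\deg F<h$.
\end{lem}

\begin{proof}
By (ii), the product of any $x_i$ by a vector modulo $\ell$ costs $O^*(n\beta)$. By (iii) and Lemma~\ref{lem:good}(a), the reduction of $x_1$ has at most $\Lambda$ non-trivial invariant factors. Hence (B) gives $\Phi$ modulo $\ell$ in time $O^*(n^2\beta)$. Its squarefree part is $\chi$ modulo $\ell$.

Next, for all $j$ and all $0\le i\le sd$, we compute the tables $[1]_{j,2}$ and $[x_1^{iL_j}]_{j,1}$ modulo $\ell$. They involve $O^*(nd)$ vectors $x^ev$, each obtained from an earlier one by a single product. This costs $O^*(n^2d\beta)$. For each pair $(j,i)$, we then solve the linear system
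\[
[g(x)]_{j,1}\equiv[x_1^{iL_j}]_{j,1}\pmod\ell
\]
for the coefficients of $g\in P_j(1)$. By Lemma~\ref{lem:good}(b) and (c), this system is consistent, and every solution satisfies $g(x)\equiv x_1^{iL_j}\pmod\ell$. By \eqref{eqn:corr}, its matrix can be applied to a vector in time $O^*(n)$. So (A) solves all $O(d)$ systems in time $O^*(n^2d)$. We may now use Lemma~\ref{lem:reshape} with $t=c'=1$ and any $c\le s$.

For $a\in\OO/\ell\OO$, write
\[
\sum_{i\ge0}\lambda(ax_1^i)X^{-i-1}=\frac{U_a(X)}{\chi(X)},\qquad U_a\in\F_\ell[X],\quad\deg U_a<h .
\]
The first $h$ terms of the series determine $U_a$, by one multiplication. We have $U_{x_1a}\equiv XU_a\pmod\chi$. So if $a=F_a(x_1)$ with $\deg F_a<h$, then $U_a\equiv F_aU_1\pmod\chi$. The map $a\mapsto U_a$ is injective by Lemma~\ref{lem:good}(b), and therefore $U_1$ is invertible modulo $\chi$. We store its inverse.

Now let $[a]_{j,s}$ be given; it contains $[a]_{j,j}$. Applying Lemma~\ref{lem:reshape}(b) repeatedly, we obtain $[a]_{j-1,j-1},\dots,[a]_{1,1}$. As $L_1>h$, the last of these yields $U_a$, and hence $F_a\in P_1(1)$. Applying Lemma~\ref{lem:reshape}(a) $j-1$ times converts $F_a$ into the required element of $P_j(j)\subseteq P_j(s)$.
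\end{proof}

\begin{lem}\label{lem:lift}
Suppose the data of Lemma~\ref{lem:modl} have been computed. Given $[1]_{j,2s}$ and $[a]_{j,s}$ modulo $\ell^t$, we can find $F\in P_j(s)$ with $F(x)\equiv a\pmod{\ell^t}$ in time $O^*(ndt)$. If $j=1$, then $\deg F<h$.
\end{lem}

\begin{proof}
For $t=1$, this is Lemma~\ref{lem:modl}. Otherwise, find $F'$ recursively with $F'(x)\equiv a\pmod{\ell^{t/2}}$, and put
\[
a'=\ell^{-t/2}\bigl(a-F'(x)\bigr)\in\OO .
\]
By \eqref{eqn:corr}, we can compute $[F'(x)]_{j,s}$ modulo $\ell^t$, and hence $[a']_{j,s}$ modulo $\ell^{t/2}$, in time $O^*(nt)$. Find $F''$ recursively with $F''(x)\equiv a'\pmod{\ell^{t/2}}$, and take $F=F'+\ell^{t/2}F''$. The recursion has $t$ leaves, each of cost $O^*(nd)$. Each of its $\log_2t$ other layers costs $O^*(nt)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:matrix}}

By (i), the coefficients of $\det(X-M_1)$ are at most $2^{n(\beta+1)}$ in absolute value. It is therefore enough to find them modulo $\ell^t$, where $t$ is the least power of $2$ exceeding $n(\beta+1)+1$. We begin with the precomputation of Lemma~\ref{lem:modl}.

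Put $c_j=(j+2)s$. We shall compute
\begin{equation}\label{eqn:tables}
[1]_{j,c_j}\quad\text{and}\quad[M_1]_{j,c_j}\pmod{\ell^t}
\end{equation}
for $j=s,s-1,\dots,1$ in turn.

For $j=s$, we compute these tables exactly. The $O^*(n)$ monomials involved have total degree $O(\Lambda d)$, so the vectors $x^ev$ and $M_1x^ev$ have entries of $O^*(d\beta)$ bits. By (ii), the cost is $O^*(n^2d\beta)$.

Suppose that we know \eqref{eqn:tables} for some $j\ge2$. We construct $g_i\in P_j(s)$ with
\[
g_i(x)\equiv x_1^{iL_j}\pmod{\ell^t}\qquad(0\le i\le c_{j-1}d),
\]
starting from $g_0=1$. Given $g_i$, the polynomial $X_1^{L_j}g_i$ lies in $P_j(s+1)$. Since $c_j\ge2s+1$, we can compute $[x_1^{L_j}g_i(x)]_{j,s}$ by \eqref{eqn:corr}, and Lemma~\ref{lem:lift} then supplies $g_{i+1}$. Once all the $g_i$ are known, Lemma~\ref{lem:reshape}(b), with $c=c_{j-1}$ and $c'=s$, gives \eqref{eqn:tables} for $j-1$. This step costs $O^*(nd^2t)$.

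We arrive at $[1]_{1,3s}$ and $[M_1]_{1,3s}$. The first of these contains $[x_1^h]_{1,s}$. Two further applications of Lemma~\ref{lem:lift} give polynomials $F$ and $G$, of degree less than $h$, with
\[
F(x_1)\equiv x_1^h\quad\text{and}\quad G(x_1)\equiv M_1\pmod{\ell^t}.
\]
In particular, $\chi\equiv X^h-F\pmod{\ell^t}$.

It remains to account for multiplicities. Write $\Phi=\prod_\mu\chi_\mu^\mu$ and $\chi=\prod_\mu\chi_\mu$, where $\chi_\mu\in\Z[X]$ is the monic polynomial whose roots are the eigenvalues of $x_1$ of multiplicity $\mu$. The $\chi_\mu$ are pairwise coprime modulo $\ell$, and we read off their reductions from the squarefree decomposition of $\Phi$ modulo $\ell$. Hensel lifting gives them, and hence $\Phi$, modulo $\ell^t$. Expanding $\Phi'/\Phi$ gives $\Tr(x_1^i)$ for $0\le i\le n$.

We now apply (C) to the linear form $P\mapsto\Tr P(x_1)$ on $(\Z/\ell^t\Z)[X]/(X\Phi)$, and to the element $G$. This gives $\Tr(M_1^i)$ modulo $\ell^t$ for $0\le i\le n$. As $\ell>n$, one power series exponential converts these traces into $\det(X-M_1)$ modulo $\ell^t$. The work in the last two paragraphs costs $O^*(nt)$.

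The total cost is $O^*(n^2d^2\beta)$, and $d^2\le4n^{\eps/2}$. The probability of failure is at most $1/5$. This completes the proof. \qed

\section{Interpolation on systems of Hecke eigenvalues}

We now verify hypotheses (iii) and (iv) for Hecke operators, treating two cases together. In the first, $k=2$, $Q=N$, and $\cF$ is the set of newforms of weight $2$, trivial character and level dividing $N$. In the second, $N=m=1$, $Q=k$, and $\cF$ is the set of normalized eigenforms in $S_k(\SL_2(\Z))$.

Fix $0<\eta<1$, and suppose that $Q$ is large in terms of $\eta$ and $q$. Let $\cP$ be the set of primes $p\le Q^\eta$ not dividing $N$. Then $q\in\cP$ and $|\cP|\gg_\eta Q^\eta/\log Q$. Put
\[
z(f)=(a_p(f))_{p\in\cP},\qquad Z=\{z(f):f\in\cF\}.
\]

We shall use the following case of the large sieve of Thorner and Zaman \cite[Theorem 1.1 and the first remark after it]{TZ}. Let $\Omega$ be a set of cuspidal automorphic representations of $\GL_2$, or of $\GL_3$, over $\Q$. Suppose that they have trivial central character, are unramified outside $N$, and have analytic conductor at most $R$. If $Y\ge R^{20}$, and the complex numbers $\xi_a$ are supported on integers $a\le Y$ coprime to $N$, then
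\begin{equation}\label{eqn:sieve}
\sum_{\pi\in\Omega}\Bigl|\sum_a\xi_a\lambda_\pi(a)\Bigr|^2\ll_\delta Y^{1+\delta}\sum_a|\xi_a|^2
\end{equation}
for every $\delta>0$. Here $\lambda_\pi(a)$ is the $a$-th coefficient of $L(s,\pi)$, in the unitary normalization.

\begin{lem}\label{lem:rank}
There is an integer $D=D(\eta)$ with the following property. Let $\cG\subseteq\cF$ consist of forms without complex multiplication. Then the functions $f\mapsto P(z(f))$ on $\cG$, where $P$ runs through the polynomials of degree at most $D$, form a space of dimension at least $|\cG|Q^{-\eta}$.
\end{lem}

\begin{proof}
Let $\pi_f$ be the representation attached to $f\in\cG$. As $f$ does not have complex multiplication, $\Sym^2\pi_f$ is cuspidal \cite{GJ}. Both representations have analytic conductor at most $R=Q^{O(1)}$. For $p\in\cP$,
\[
\lambda_{\pi_f}(p)=a_p(f)p^{-(k-1)/2},\qquad\lambda_{\Sym^2\pi_f}(p)=\lambda_{\pi_f}(p)^2-1,
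\]
and at least one of these two numbers has absolute value at least $1/2$.

Hence there is a $\nu\in\{1,2\}$ such that at least half of the forms in $\cG$ satisfy $|\lambda_{\Sym^\nu\pi_f}(p)|\ge1/2$ for at least half of the primes in $\cP$. Two forms with the same symmetric square are twists of one another \cite[Theorem 4.1.2]{Ra}. The twisting character is quadratic and unramified outside $N$, so there are at most $2^{\omega(N)+1}$ choices for it. We may therefore pass to a subset $\cG'$ of these forms, with $|\cG'|\ge2^{-\omega(N)-2}|\cG|$, on which the representations $\Sym^\nu\pi_f$ are distinct.

Choose an integer $w=w(\eta)$ such that $Y=Q^{\eta w}\ge R^{20}$. Consider the matrix
\[
B=\bigl(\lambda_{\Sym^\nu\pi_f}(a)\bigr),
\]
where $f$ runs through $\cG'$ and $a$ through the products of $w$ distinct primes of $\cP$. By multiplicativity, the sum of the squares of its entries is at least
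\[
|\cG'|\,4^{-w}\binom{\lfloor|\cP|/2\rfloor}{w}\gg_\eta\frac{|\cG'|\,Y}{(\log Q)^w}.
\]
By \eqref{eqn:sieve} with $\delta=1/(2w)$, the square of each singular value of $B$ is $O_\eta(YQ^{\eta/2})$. The rank of $B$ is thus $\gg_\eta|\cG'|Q^{-\eta/2}(\log Q)^{-w}$, which is at least $|\cG|Q^{-\eta}$ for large $Q$. Each column of $B$ is a polynomial in $z(f)$ of degree at most $2w$, so we may take $D=2w$.
\end{proof}

\begin{lem}\label{lem:interp}
Each point of $Z$ arises from at most $m^4Q^{2\eta}$ forms in $\cF$, and $Z$ has interpolation degree at most $m^4Q^{2\eta}$.
\end{lem}

\begin{proof}
A form with complex multiplication has no Steinberg component, so no prime divides its level exactly once. There are no such forms in level $1$. In weight $2$, their levels divide the powerful part of $N$, which is at most $m^3$. Hence there are $O(m^4)$ of them in $\cF$. By Lemma~\ref{lem:rank}, at most $Q^\eta$ of the other forms share a value of $z(f)$. This proves the first claim.

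Let $Z'\subseteq Z$ be a set of points arising from forms without complex multiplication. By Lemma~\ref{lem:rank}, it has a subset of size at least $|Z'|Q^{-\eta}$ and interpolation degree at most $D$. We remove such subsets repeatedly, and take each of the remaining $O(m^4)$ points by itself. This partitions $Z$ into sets $Z_1,\dots,Z_J$ of interpolation degree at most $D$, where
\[
J\ll Q^\eta\log Q+m^4 .
\]

Fix $z\in Z$. We claim that, for each $i$, some polynomial of degree at most $D+1$ equals $1$ at $z$ and vanishes on $Z_i\setminus\{z\}$. This is clear if $z\in Z_i$. Otherwise, choose a polynomial $L$ of degree $1$ which vanishes at $z$ but nowhere on $Z_i$. Choose $P$ of degree at most $D$ which agrees with $1/L$ on $Z_i$, and take $1-LP$. The product of these $J$ polynomials is the indicator function of $z$ on $Z$, and it has degree at most $(D+1)J$.
\end{proof}

\section{Proof of Theorem~\ref{thm:level}}

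We may suppose that $N$ is large. We apply Theorem~\ref{thm:matrix} to the operators $T_p$, $p\in\cP$, acting on $H^1(X_0(N),\Q)$, with $M_1=T_q$. To do so, we need coordinates in which they can be applied quickly.

Let $\PP=\PP^1(\Z/N\Z)=\Gamma_0(N)\backslash\SL_2(\Z)$, and put
\[
\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\tau=\begin{pmatrix}0&-1\\1&-1\end{pmatrix}.
\]
The coset $\theta$ of a matrix $g$ determines a path on $X_0(N)$ from the cusp $g0$ to the cusp $g\infty$. By Manin's theorem \cite{Ma}, the cohomology of $X_0(N)$ relative to its cusps is the space $V$ of functions $\phi:\PP\to\Q$ satisfying
\begin{equation}\label{eqn:manin}
\phi(\theta)+\phi(\theta\sigma)=0,\qquad\phi(\theta)+\phi(\theta\tau)+\phi(\theta\tau^2)=0 .
\end{equation}
Merel \cite{Me} shows that, for $p\nmid N$,
\begin{equation}\label{eqn:merel}
(T_p\phi)(\theta)=\sum_\alpha\phi(\theta\alpha).
\end{equation}
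Here $\alpha=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ runs through the integer matrices of determinant $p$ with $a>b\ge0$ and $d>c\ge0$. These satisfy $a+d-1\le p$, so there are at most $p^4$ of them.

The space $H^1(X_0(N),\Q)$ is the quotient of $V$ by the Hecke-stable subspace of coboundaries $\theta\mapsto\psi(g\infty)-\psi(g0)$, where $\psi$ is a function on the cusps. Its dimension $n$ is twice the genus, so $n\asymp|\PP|=N^{1+o(1)}$.

Consider the connected graph whose vertices are the cusps and whose edges are the $\sigma$-orbits in $\PP$. Fix a spanning tree. Every class has a unique representative which vanishes on this tree, and a traversal of the tree finds it with $O(n)$ additions.

Now form a second graph. Its vertices are the $\tau$-orbits, and its edges are the $\sigma$-orbits of size $2$ outside the tree. By \eqref{eqn:manin}, our representatives are exactly the flows on this graph. Fix a spanning forest. The values of a flow on the $n$ edges outside the forest may be chosen freely, and we use them as coordinates. The other values are recovered with $O(n)$ additions, by working inwards from the leaves. The two graphs, and the maps $\theta\mapsto\theta\alpha$, can be tabulated in time $N^{1+O(\eta)}$.

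To apply $T_p$ to a vector of coordinates, we recover the flow, use \eqref{eqn:merel}, and subtract a coboundary. This takes $O(p^4n)$ additions. It also shows that $T_p$ is an integer matrix with $\|T_p\|\le N^{O(1)}$. Thus (i) and (ii) hold with $\beta=O(\log N)$ and any $\Lambda\ge N^{5\eta}$.

By the Eichler--Shimura isomorphism, the $T_p$ are diagonalizable and have joint spectrum $Z$. A newform of level $M$ contributes twice the number of divisors of $N/M$ to the multiplicity, which is $N^{o(1)}$. By Lemma~\ref{lem:interp}, all the hypotheses of Theorem~\ref{thm:matrix} hold with $\Lambda=\lceil m^4N^{5\eta}\rceil$.

Let $C$ be the constant which that theorem attaches to $\eps/3$, and take $\eta\le\eps/(15C)$. We obtain the characteristic polynomial $H_{N,2}^2$ in $O(m^{4C}N^{2+\eps})$ bit operations. Finally, we reverse this polynomial and extract its square root as a power series, modulo a power of $3$ with $O(n)$ bits. This costs $n^{2+o(1)}$, and completes the proof. \qed

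\bigskip

\noindent\textbf{Remark.}
The characteristic polynomial of $T_q$ on the new subspace is $\prod_{M\mid N}H_{M,2}^{(\mu*\mu)(N/M)}$, where $\mu$ is the M\"obius function. The numerator of the zeta function of $X_0(N)$ over $\F_q$ is $T^{n/2}H_{N,2}(qT+1/T)$. Both are obtained from Theorem~\ref{thm:level} by fast polynomial arithmetic, within the same bound.

\section{Proof of Theorem~\ref{thm:weight}}

We may suppose that $k$ is large. Write $k=12n+k'$ with $k'\in\{0,4,6,8,10,14\}$, so that $n=\dim S_k(\SL_2(\Z))$. We expand modular forms in the usual parameter $y$ at infinity. The Eisenstein series have constant term $1$, and $E_0=1$. Put
\[
J=\Delta/E_4^3,\qquad G=\Delta E_{k'}E_4^{3(n-1)}.
\]
Both series lie in $y+y^2\Z[[y]]$, as does the compositional inverse $I$ of $J$.

The cusp forms of weight $k$ are the series $f=\sum a_iy^i=G\cdot R(J)$, where $R$ is a polynomial of degree less than $n$. If $f_0=a_1y+\dots+a_ny^n$, then
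\begin{equation}\label{eqn:R}
R\equiv(f_0/G)\circ I\pmod{y^n}.
\end{equation}
Hence $f\mapsto(a_1,\dots,a_n)$ identifies the forms having integer coefficients with $\Z^n$. In these coordinates, $T_pf$ has entries $a_{pi}+p^{k-1}a_{i/p}$, where the second term is omitted if $p\nmid i$.

We first bound $\|T_p\|$. Choose absolute constants $0<\rho<\rho'<1$ as follows. On $|y|\le\rho'$, the functions $E_4$, $E_{k'}$ and $\Delta/y$ have absolute value between $1/2$ and $2$. On $|y|\le\rho$, the function $I$ is holomorphic and $|I|\le\rho'$.

Suppose that $|a_i|\le1$ for $i\le n$. Then $|f_0/G|\le e^{O(k)}$ on $|y|\le\rho'$. By \eqref{eqn:R} and Cauchy's inequality, the coefficients of $R$ are at most $e^{O(k)}$. It follows that $|f|\le e^{O(k)}$ on $|y|\le\rho'$, and so $|a_i|\le e^{O(k+i)}$ for all $i$. Hence $\|T_p\|\le e^{O(pk)}$, and (i) holds for all $p\in\cP$ with some $\beta=O(k^{1+\eta})$.

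To apply $T_p$ to a vector of $b$-bit integers, where $b\ge\beta$, it is enough to work modulo $2^{4b}$. We find $R$ from \eqref{eqn:R}, and then expand $G\cdot R(J)$ as far as $y^{pn}$. By Kinoshita and Li \cite{KL}, power series over any commutative ring can be composed to order $\nu$ with $O(\nu\log^2\nu\log\log\nu)$ ring operations. Reversion reduces to composition by Newton iteration \cite{BK}. Therefore (ii) holds with $\Lambda=\lceil k^{2\eta}\rceil$. So do (iii) and (iv), by Lemma~\ref{lem:interp}.

Theorem~\ref{thm:matrix}, applied with $\eps/4$ in place of $\eps$, now computes $H_{1,k}$ in
\[
O\bigl(k^{2\eta C}\cdot k^{2+\eps/4}\cdot k^{(1+\eta)(1+\eps/4)}\bigr)
\]
bit operations. For small enough $\eta$, this is $O(k^{3+\eps})$. \qed

\section{The length of a Hecke polynomial}\label{sec:size}

The following lemma shows that the exponents in Theorems~\ref{thm:level} and~\ref{thm:weight} are best possible.

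\begin{lem}
Let $n=\dim S_k(\Gamma_0(N))$. If $N+k$ is large, then the binary expansions of the coefficients of $H_{N,k}$ have total length $\gg_q n^2k$.
\end{lem}

\begin{proof}
All constants here may depend on $q$. Let $e_j$ be the $j$-th elementary symmetric function of the roots. These roots are real, and at most $2q^{(k-1)/2}$ in absolute value. By Serre's equidistribution theorem \cite[Th\'eor\`eme 1]{Se}, a positive proportion of them exceed $q^{(k-1)/2}$. The Mahler measure of $H_{N,k}$ is therefore large enough to force $|e_l|\ge\exp(cnk)$ for some $l$ and some constant $c>0$. Since $|e_l|\le\binom nl(2q^{k/2})^l$, we have $l\gg n$.

Put $\sigma_j=|e_j|/\binom nj$, so that $\sigma_l^{1/l}\gg\exp(ck)$. For any $n$ real numbers and $1\le j<l$, Tao \cite{Ta} proves that
\[
\sigma_l^{1/l}\ll(l/j)^{1/2}\max\bigl(\sigma_j^{1/j},\sigma_{j+1}^{1/(j+1)}\bigr).
\]
As $\binom ni\ge(n/i)^i$, it follows that
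\[
\max\bigl(|e_j|^{1/j},|e_{j+1}|^{1/(j+1)}\bigr)\gg(n/j)^{1/2}\exp(ck).
\]
For a small enough constant $\delta>0$, the left side is thus at least $\exp(ck)$ whenever $j\le\delta n$. Hence, for each $j$ between $\delta n/2$ and $\delta n$, one of $e_j$ and $e_{j+1}$ has $\gg nk$ bits.
\end{proof}

\section{Levels with a large square factor}

One would like to remove the factor $m^C$ from Theorem~\ref{thm:level}, and we have not done so. It enters only through the forms with complex multiplication in Lemma~\ref{lem:interp}. Their eigenvalues vanish at all inert primes. If an imaginary quadratic field had very few split primes below $N^\eta$, the corresponding points of $Z$ could lie in a space of small dimension, and the interpolation degree could be large.

We have also not treated the case where $N$ and $k$ grow together. What is missing there is a model of the space for which hypothesis (ii) holds. Finally, our results are asymptotic. The algorithms have not been implemented, and their implied constants grow rapidly as $\eps$ tends to $0$.

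\begin{thebibliography}{99}

\bibitem{BBB} A. J. Best et al., \emph{Computing classical modular forms}, in Arithmetic Geometry, Number Theory, and Computation, Springer, 2021; arXiv:2002.04717.

\bibitem{BSS} A. Bostan, B. Salvy and \'E. Schost, \emph{Fast algorithms for zero-dimensional polynomial systems using duality}, Appl. Algebra Engrg. Comm. Comput. \textbf{14} (2003), 239--272.

\bibitem{BK} R. P. Brent and H. T. Kung, \emph{Fast algorithms for manipulating formal power series}, J. ACM \textbf{25} (1978), 581--595.

\bibitem{Co} A. Cowan, \emph{Computing newforms using supersingular isogeny graphs}, Res. Number Theory \textbf{8} (2022); arXiv:2010.10745.

\bibitem{Di} J. D. Dixon, \emph{Exact solution of linear equations using $p$-adic expansions}, Numer. Math. \textbf{40} (1982), 137--141.

\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000), 1--39.

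\bibitem{vzGG} J. von zur Gathen and J. Gerhard, \emph{Modern Computer Algebra}, third edition, Cambridge University Press, 2013.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 471--542.

\bibitem{GM} A. Ghitza and A. McAndrew, \emph{Experimental evidence for Maeda's conjecture on modular forms}, Tbilisi Math. J. \textbf{5} (2012), 55--69.

\bibitem{HL} J. van der Hoeven and G. Lecerf, \emph{Amortized multi-point evaluation of multivariate polynomials}, J. Complexity \textbf{74} (2023).

\bibitem{KS} E. Kaltofen and B. D. Saunders, \emph{On Wiedemann's method of solving sparse linear systems}, Lecture Notes in Comput. Sci. \textbf{539}, Springer, 1991, 29--38.

\bibitem{KV} E. Kaltofen and G. Villard, \emph{On the complexity of computing determinants}, Comput. Complexity \textbf{13} (2004), 91--130.

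\bibitem{KU} K. S. Kedlaya and C. Umans, \emph{Fast polynomial factorization and modular composition}, SIAM J. Comput. \textbf{40} (2011), 1767--1802.

\bibitem{KL} Y. Kinoshita and B. Li, \emph{Power series composition in near-linear time}, Proc. FOCS 2024.

\bibitem{Ma} Ju. I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem{Me} L. Merel, \emph{Universal Fourier expansions of modular forms}, Lecture Notes in Math. \textbf{1585}, Springer, 1994, 59--94.

\bibitem{NRS} V. Neiger, J. Rosenkilde and G. Solomatov, \emph{Generic bivariate multi-point evaluation, interpolation and modular composition with precomputation}, Proc. ISSAC 2020; arXiv:2003.12468.

\bibitem{Ra} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. \textbf{152} (2000), 45--111.

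\bibitem{Se} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. \textbf{10} (1997), 75--102.

\bibitem{Ta} T. Tao, \emph{A Maclaurin type inequality}, arXiv:2310.05328.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\GL_n$ large sieve}, Adv. Math. \textbf{378} (2021); arXiv:1906.07717.

\bibitem{Vi} G. Villard, \emph{Computing the Frobenius normal form of a sparse matrix}, in Computer Algebra in Scientific Computing (CASC 2000), Springer, 2000, 395--407.

\bibitem{Wi} D. H. Wiedemann, \emph{Solving sparse linear equations over finite fields}, IEEE Trans. Inform. Theory \textbf{32} (1986), 54--62.

\end{thebibliography}

\end{document}
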